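\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem*{proA}{Proposition A}
\newtheorem*{proB}{Proposition B}
\newtheorem*{proC}{Proposition C}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}_0^{1}}
\newcommand{\dz}{\,\mathrm{d}z}

\begin{document}
\pagestyle{plain}
\title{A short proof of the existence of ground states for a critical Baouendi-Grushin problem with logarithmic perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for
\[
-\big(\Delta_x u+(\alpha+1)^2|x|^{2\alpha}\Delta_y u\big)=|u|^{\frac{4}{Q-2}}u+\lambda u\log u^2
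\]
in a bounded domain of $\R^m\times\R^n$ that meets $\{x=0\}$, where $Q=m+n(\alpha+1)$. Chen, Liao and Zhang proved that a non-negative ground state exists when $Q\geq4$ and $\lambda>0$. For $Q=4$ their proof consists of three long computations with special formulas for the Sobolev extremals. We give a short proof that uses no such formula. The test function is the Kelvin transform of an arbitrary extremal, truncated at a small height, and the solution is found by direct minimization. We also recover their results for $\lambda<0$, under weaker hypotheses.
\end{abstract}
\maketitle

\noindent{\bf Keywords:} Baouendi-Grushin operator, critical exponent, logarithmic perturbation, ground state, Kelvin transform.

\section{Introduction}\label{S1}

This paper is concerned with the degenerate elliptic problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_\alpha u=|u|^{p-2}u+\lambda u\log u^2 &\text{in }\Omega,\\
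u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Delta_\alpha=\Delta_x+(\alpha+1)^2|x|^{2\alpha}\Delta_y$ is the Baouendi-Grushin operator in the variable $z=(x,y)\in\R^m\times\R^n=\R^N$, with $m\geq1$, $n\geq0$ and $\alpha\geq0$. Its homogeneous dimension $Q=m+n(\alpha+1)$ is assumed to exceed $2$, and $p=\frac{2Q}{Q-2}$ is the critical exponent. The domain $\Omega$ is bounded and meets $\{x=0\}$. After a translation in $y$, we may suppose that $0\in\Omega$.

Put $\nabla_\alpha=(\nabla_x,(\alpha+1)|x|^\alpha\nabla_y)$. Let $\D(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|u\|=\|\nabla_\alpha u\|_2$, and define $\D(\R^N)$ likewise. Weak solutions of \eqref{P} are the critical points in $\D(\Omega)$ of the energy
\begin{equation}\label{energy}
I(u)=\frac12\|u\|^2-\frac1p\|u\|_p^p-\frac\lambda2\int_\Omega u^2(\log u^2-1)\dz .
\end{equation}
A \emph{ground state} is a solution of least energy among all non-trivial weak solutions. We write $S$ for the best constant in the Sobolev inequality, and $\Lambda$ for its $\frac Q2$-th power:
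\begin{equation}\label{sobolev}
S\|u\|_p^2\leq\|u\|^2\quad\text{for }u\in\D(\R^N),\qquad \Lambda=S^{Q/2}.
\end{equation}

For the Laplacian and $N\geq4$, a positive ground state was found for every $\lambda>0$ by Deng, He, Pan and Zhong \cite{DHPZ}. They followed Br\'ezis and Nirenberg \cite{BN} and computed with the explicit Talenti bubble. For $\alpha>0$ the extremals of \eqref{sobolev} are in general not explicit. Chen, Liao and Zhang \cite{CLZ} worked under the following assumption.
\begin{enumerate}
\item[(A)] The constant $S$ is attained by a positive function in $\D(\R^N)$.
\end{enumerate}
Their results are as follows.

\begin{proA}[\cite{CLZ}, Theorems 1.1--1.3]
Problem \eqref{P} has
\begin{enumerate}
\item[(i)] a non-negative ground state, if {\rm(A)} holds, $Q\geq4$ and $\lambda>0$;
\item[(ii)] a non-trivial non-negative solution, if {\rm(A)} holds, $2<Q<4$ and $-\frac{2\Lambda}{Q|\Omega|}<\lambda<0$;
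\item[(iii)] a non-trivial solution if $\lambda<0$, and infinitely many solutions of negative energy if moreover $|\lambda|$ does not exceed an explicit constant.
\end{enumerate}
\end{proA}

Most of \cite{CLZ} is devoted to (i) in the borderline case $Q=4$. There the logarithmic integral of a cut-off bubble of width $\ep$ contains two terms of order $\ep^2\log^2\ep$, which must cancel. Two-sided decay bounds for the extremal \cite{L} do not detect this cancellation. It is therefore checked in \cite{CLZ} separately for $(m,n,\alpha)=(2,1,1)$, $(1,1,2)$ and $(1,2,\frac12)$, with the formulas for extremals from \cite{Be,DSWZ}.

Our main purpose is to give a short proof of (i), that is, of the following theorem.

\begin{Thm}\label{thm1}
Suppose that {\rm(A)} holds. For all $Q\geq4$ and $\lambda>0$, problem \eqref{P} admits a non-negative ground state.
\end{Thm}

We keep (A) for ease of comparison. The attainment of $S$ is in fact known, see \cite{AGLT} for $\alpha>0$, $n\geq1$ and \cite{T} otherwise.

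The proof rests on three observations.
\begin{enumerate}
\item The Kelvin transform $U$ of an extremal is again an extremal. H\"older continuity of the original extremal at the origin says that $U$ equals a multiple of the fundamental solution at infinity, up to a faster decaying error. For $Q=4$, the cancellation then reduces to one elementary integral.
\item We truncate $U$ to $(U-t)_+$ instead of multiplying it by a cut-off. This does not increase the Dirichlet integral, so no gradient estimate is needed. With the right width, the truncated function is already an admissible competitor, so no maximization along rays is needed either.
\item The ground state minimizes a sum of Lebesgue integrals under an inequality constraint. This replaces the mountain pass theorem and the analysis of Palais-Smale sequences.
\end{enumerate}

Each of these tools has a history. The Kelvin transform for $\Delta_\alpha$ is taken from Monti and Morbidelli \cite{MM}, and its use to study decay is classical (for decay in the present setting see \cite{L}). Bubbles truncated by height appear in \cite{GR} and, for non-explicit extremals, in \cite{MPSY}. The compactness step adapts Lieb's argument in \cite[Lemma 1.2]{BN}. What is new here is their combination, and in particular the treatment of $Q=4$ in Proposition \ref{logterm}.

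For completeness we also prove the following two statements, which contain (ii) and (iii). Neither requires (A), and neither is used for Theorem \ref{thm1}.

\begin{Thm}\label{thm2}
For all $Q>2$ and $-\frac{2\Lambda}{Q|\Omega|}<\lambda<0$, problem \eqref{P} admits a non-trivial non-negative solution.
\end{Thm}

\begin{Thm}\label{thm3}
For all $Q>2$ and $\lambda<0$, problem \eqref{P} admits infinitely many solutions of negative energy.
\end{Thm}

\section{Preliminaries}\label{S2}

\noindent{\bf Notations.} Functions on $\Omega$ are extended by zero, and integrals without a domain are taken over $\R^N$. The letter $C$ stands for positive constants that may change from line to line. We set
\[
d(z)=\big(|x|^{2(\alpha+1)}+|y|^2\big)^{\frac1{2(\alpha+1)}},\qquad \delta_r(x,y)=(rx,r^{\alpha+1}y),\qquad B_r=\{d<r\}.
\]
A direct computation gives $\Delta_\alpha d^{2-Q}=0$ away from the origin. In polar coordinates $z=\delta_r\theta$, $d(\theta)=1$, we have $\mathrm{d}z=r^{Q-1}\,\mathrm{d}r\,\mathrm{d}\nu(\theta)$, where $\nu$ has total mass $\kappa=Q|B_1|$.

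We use the usual chain rule for $|u|$ and $(u-k)_+$, $k\geq0$, in $\D$. We also use that an element of $\D(\R^N)$ with compact support in $\Omega$ lies in $\D(\Omega)$. Apart from \eqref{sobolev} and the Br\'ezis-Lieb lemma, the proof of Theorem \ref{thm1} needs only two facts from the linear theory: the Rellich theorem and the De Giorgi-Nash-Moser theorem for $\Delta_\alpha$.

\begin{proB}[see \cite{FL}, \cite{KL} and {\cite[Theorem 5.5]{GL}}]
\leavevmode
\begin{enumerate}
\item[(a)] The embedding $\D(\Omega)\subset L^q(\Omega)$ is compact for $1\leq q<p$.
\item[(b)] Let $v\in\D(\R^N)$ be a bounded non-negative weak solution of $-\Delta_\alpha v=f$ with $f\in L^\infty(\R^N)$. Then $v$ is locally H\"older continuous. In particular, $|v(z)-v(0)|\leq Cd(z)^\gamma$ for $d(z)\leq1$ and some $\gamma>0$.
\end{enumerate}
\end{proB}

\subsection{Energy functional and constrained minimization}
For $u\in\D(\Omega)$ put
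\begin{align*}
P(u)&=\langle I'(u),u\rangle=\|u\|^2-\|u\|_p^p-\lambda\int u^2\log u^2\dz,\\
J(u)&=I(u)-\frac12P(u)=\frac1Q\|u\|_p^p+\frac\lambda2\|u\|_2^2 .
\end{align*}
The function $s^2\log s^2$ is $C^1$ and its derivative has subcritical growth. Hence $I$ and $P$ are $C^1$, and by Proposition B(a) the logarithmic and $L^2$ terms are weakly sequentially continuous. A bounded sequence in $\D(\Omega)$ has a subsequence $u_k$ converging weakly and a.e.\ to some $u$. With $v_k=u_k-u$, we then have
\begin{equation}\label{split}
\|u_k\|^2=\|u\|^2+\|v_k\|^2+o(1),\qquad \|u_k\|_p^p=\|u\|_p^p+\|v_k\|_p^p+o(1),
\end{equation}
the second identity being the Br\'ezis-Lieb lemma \cite{BL}.

\begin{Prop}\label{minimization}
Let $\lambda>0$ and
\[
\mathcal M=\{u\in\D(\Omega)\setminus\{0\}:P(u)\leq0\},\qquad c_\lambda=\inf_{\mathcal M}J .
\]
If $c_\lambda<\Lambda/Q$, then \eqref{P} has a non-negative ground state.
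\end{Prop}

\begin{proof}
Since $s^2\log s^2\leq C|s|^p$, every $u\in\mathcal M$ satisfies $\|u\|^2\leq C\|u\|_p^p\leq C\|u\|^p$. So $\mathcal M$ stays away from $0$, and minimizing sequences are bounded. Take a minimizing sequence $u_k\geq0$ that converges weakly and a.e.\ to some $u\geq0$.

By \eqref{split}, $\limsup\|v_k\|_p^p\leq Qc_\lambda<\Lambda$, that is, $\limsup\|v_k\|_p^{p-2}<S$. By \eqref{sobolev}, there is $\eta>0$ such that $\|v_k\|_p^p\leq(1-\eta)\|v_k\|^2$ for large $k$. Using \eqref{split} again,
\[
0\geq P(u_k)\geq P(u)+\eta\|v_k\|^2+o(1).
\]
Thus $P(u)\leq0$. Also $u\neq0$, for otherwise $\|u_k\|\to0$. So $u\in\mathcal M$, and $J(u)=c_\lambda$ by Fatou's lemma.

We have $P(u)=0$, since otherwise $su\in\mathcal M$ and $J(su)<J(u)$ for $s$ slightly less than $1$. Hence $u$ minimizes $I=J$ on $\{P=0\}\setminus\{0\}$. Moreover,
\[
\langle P'(u),u\rangle=2P(u)-(p-2)\|u\|_p^p-2\lambda\|u\|_2^2<0 .
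\]
Therefore $I'(u)=\tau P'(u)$ for a Lagrange multiplier $\tau$, and testing with $u$ gives $\tau=0$. Finally, every non-trivial solution $v$ has $P(v)=0$, so $I(v)=J(v)\geq c_\lambda=I(u)$.
\end{proof}

\subsection{Kelvin transform of an extremal function}
Let $\sigma(z)=\delta_{d(z)^{-2}}z$, so that $d\circ\sigma=1/d$, and put $u^*=d^{2-Q}\,u\circ\sigma$. The next lemma is known (cf.\ \cite{MM}), and we include its short proof.

\begin{Lem}\label{kelvin}
If $u\in\D(\R^N)$, then $u^*\in\D(\R^N)$, $\|u^*\|_p=\|u\|_p$ and $\|u^*\|=\|u\|$.
\end{Lem}

\begin{proof}
In polar coordinates $\sigma$ is the map $r\mapsto1/r$. Hence $\int d^{-2Q}f\circ\sigma\dz=\int f\dz$ for $f\geq0$, which gives $\|u^*\|_p=\|u\|_p$.

Since $Q>2$, the space $C_0^\infty(\R^N\setminus\{0\})$ is dense in $\D(\R^N)$, and it remains to treat $u$ in this space. In the variables $\xi=|x|^{\alpha+1}$, $\omega=x/|x|$ and $y$,
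\[
|x|^2|\nabla_\alpha u|^2=(\alpha+1)^2\xi^2|\nabla_{(\xi,y)}u|^2+|\nabla_\omega u|^2 .
\]
The map $\sigma$ fixes $\omega$ and acts on $(\xi,y)$ as the Euclidean inversion, so this expression is invariant under $\sigma$. As $\sigma$ sends $x$ to $x/d^2$, the function $v=u\circ\sigma$ satisfies $|\nabla_\alpha v|^2=d^{-4}|\nabla_\alpha u|^2\circ\sigma$. With $\Gamma=d^{2-Q}$, we obtain
\[
\|\Gamma v\|^2=\int\Gamma^2|\nabla_\alpha v|^2\dz+\int\nabla_\alpha\Gamma\cdot\nabla_\alpha(\Gamma v^2)\dz
=\int d^{-2Q}|\nabla_\alpha u|^2\circ\sigma\dz=\|u\|^2,
\]
because $\Delta_\alpha\Gamma=0$ on the support of $v$.
\end{proof}

\begin{Lem}\label{bubble}
Suppose that {\rm(A)} holds. There are $U\in\D(\R^N)$ with $\|U\|^2=\|U\|_p^p=\Lambda$ and constants $a\geq0$, $\gamma>0$, $C_0>0$ such that
\begin{gather}
0\leq U\leq C_0\min\{1,d^{2-Q}\},\label{decay}\\
|U-ad^{2-Q}|\leq C_0d^{2-Q-\gamma}\quad\text{for }d\geq1.\label{tail}
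\end{gather}
\end{Lem}

\begin{proof}
Let $V\geq0$ be an extremal, multiplied by a constant so that $\|V\|^2=\|V\|_p^p=\Lambda$. By Lemma \ref{kelvin}, $U=V^*$ is an extremal with the same norms. Both functions solve the Euler-Lagrange equation $-\Delta_\alpha v=v^{p-1}$, so both are bounded (Lemma \ref{bounded} in the Appendix). Since $U=d^{2-Q}\,V\circ\sigma$, this gives \eqref{decay}. Proposition B(b), applied to $V$, gives \eqref{tail} with $a=V(0)$.
\end{proof}

\section{$\lambda>0$: Existence of a ground state}\label{S3}

In this section $Q\geq4$, $\lambda>0$, and $U$ is given by Lemma \ref{bubble}. By \eqref{decay}, the number $\mu=\int U^{p-1}\dz$ is finite and positive. For small $t>0$ we define
\[
w_t=(U-t)_+,\qquad M_t=\|w_t\|_2^2,\qquad u_t=\ep^{\frac{2-Q}{2}}\,w_t\circ\delta_{1/\ep},
\]
where the width $\ep=\ep(t)>0$ is determined by
\begin{equation}\label{width}
\|u_t\|_2^2=\ep^2M_t=\frac{\mu t}{\lambda Q}.
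\end{equation}
All limits and all $O(\cdot)$ and $o(\cdot)$ terms below refer to $t\to0^+$.

\subsection{Estimate of the logarithmic term}

\begin{Prop}\label{logterm}
The support of $u_t$ shrinks to the origin, and
\[
\frac1t\int u_t^2\log u_t^2\dz\to+\infty .
\]
\end{Prop}

\begin{proof}
By scaling,
\begin{equation}\label{scaled}
\int u_t^2\log u_t^2\dz=\ep^2\int w_t^2\log(\ep^{2-Q}w_t^2)\dz .
\end{equation}

\noindent{\bf Case 1: $Q>4$ or $a=0$.}
By \eqref{decay} and \eqref{tail}, $U\leq C\min\{1,d^{-\beta}\}$ for some $\beta>Q/2\geq2$. Hence $\int w_t^2\log w_t^2\dz=O(1)$ and $M_t\to\|U\|_2^2\in(0,\infty)$. By \eqref{width}, $\ep^2/t$ has a finite positive limit. So $u_t$ vanishes outside a ball $B_r$ with $r=C\ep t^{-1/\beta}\to0$. The right side of \eqref{scaled} equals $\ep^2\big((Q-2)M_t\log\frac1\ep+O(1)\big)$, and the claim follows.

\medskip
\noindent{\bf Case 2: $Q=4$ and $a>0$.}
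Define $\rho$ by $t\rho^2=C_0$. By \eqref{decay}, $w_t=0$ outside $B_\rho$. On the annulus $D=B_\rho\setminus B_1$ we compare $w_t$ with $ad^{-2}$. Both lie between $0$ and $C_0d^{-2}$, and \eqref{tail} gives
\begin{equation}\label{compare}
\int_Dd^{-2}|w_t-ad^{-2}|\dz\leq\int_D\big(C_0d^{-4-\gamma}+td^{-2}\big)\dz\leq C(1+t\rho^2)=O(1).
\end{equation}
Put $h(s)=s^2\log(s^2/t)$. For $1\leq d\leq\rho$ and $0<s\leq C_0d^{-2}$, we have
\[
|h'(s)|\leq2s\big(1+|\log s^2|+|\log t|\big)\leq Cd^{-2}\log\rho .
\]
We apply the mean value theorem and \eqref{compare} on $D$, first to $s^2$ and then to $h$. On $B_1$ we only use that $0\leq w_t\leq C_0$. This yields
\[
M_t=\int_Da^2d^{-4}\dz+O(1)=\kappa a^2\log\rho+O(1),\qquad
\int h(w_t)\dz=\int_Dh(ad^{-2})\dz+O(\log\rho).
\]
In the last integral the terms of order $\log^2\rho$ cancel, because $t\rho^2$ is constant:
\[
\int_Dh(ad^{-2})\dz=\kappa a^2\int_1^\rho\log\Big(\frac{a^2}{tr^4}\Big)\frac{\mathrm{d}r}{r}
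=\kappa a^2\log\Big(\frac{a^2}{t\rho^2}\Big)\log\rho=O(\log\rho).
\]
Thus $M_t\to\infty$ and $\int h(w_t)\dz=O(M_t)$. By \eqref{width}, $t/\ep^2\to\infty$. So $u_t$ vanishes outside $B_{\ep\rho}$, where $\ep\rho=(C_0\ep^2/t)^{1/2}\to0$. Finally, by \eqref{scaled} and \eqref{width},
\[
\frac1t\int u_t^2\log u_t^2\dz=\frac{\ep^2}{t}\Big(\int h(w_t)\dz+M_t\log\frac t{\ep^2}\Big)
=\frac{\mu}{\lambda Q}\Big(O(1)+\log\frac t{\ep^2}\Big)\to+\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By Proposition \ref{logterm}, $u_t\in\D(\Omega)\setminus\{0\}$ for small $t$. Truncation does not increase the Dirichlet integral, so
\[
\|u_t\|^2=\|w_t\|^2\leq\Lambda .
\]
The quotient $(U^p-w_t^p)/t$ lies between $0$ and $pU^{p-1}$, and it converges pointwise to $pU^{p-1}$. By dominated convergence,
\[
\|u_t\|_p^p=\|w_t\|_p^p=\Lambda-p\mu t+o(t).
\]
Together with Proposition \ref{logterm} and \eqref{width}, this shows that for small $t$
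\begin{align*}
P(u_t)&\leq p\mu t+o(t)-\lambda\int u_t^2\log u_t^2\dz<0,\\
J(u_t)&=\frac\Lambda Q-\Big(p-\frac12\Big)\frac{\mu t}{Q}+o(t)<\frac\Lambda Q .
\end{align*}
Hence $c_\lambda<\Lambda/Q$, and Proposition \ref{minimization} provides a non-negative ground state. \qed

\section{$\lambda<0$: Existence of solutions}\label{S4}

\subsection{Proof of Theorem \ref{thm2}}
We look for a local minimizer, as was done for the Laplacian in \cite{HLSZ}. On the ball $\mathcal B=\{u\in\D(\Omega):\|u\|^2\leq\Lambda\}$, inequality \eqref{sobolev} gives $\|u\|_p^p\leq\|u\|^2$. Since $s^2(\log s^2-1)\geq-1$,
\[
I(u)\geq\frac1Q\|u\|^2+\frac\lambda2|\Omega|\quad\text{for }u\in\mathcal B .
\]
So $I$ is bounded below on $\mathcal B$ and, by the hypothesis on $\lambda$, positive on $\partial\mathcal B$. Also $\inf_{\mathcal B}I<0$, because for fixed $u\neq0$ the logarithmic term makes $I(su)<0$ for small $s>0$.

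Take a minimizing sequence $u_k\geq0$ in $\mathcal B$ converging weakly and a.e.\ to $u\in\mathcal B$. By \eqref{split}, $\limsup\|v_k\|^2\leq\Lambda$, so $\|v_k\|_p^p\leq\|v_k\|^2+o(1)$. Consequently
\[
I(u_k)=I(u)+\frac12\|v_k\|^2-\frac1p\|v_k\|_p^p+o(1)\geq I(u)+o(1).
\]
Thus $u\geq0$ is a minimizer with $I(u)<0$. It is non-zero and interior to $\mathcal B$, hence a non-trivial solution. \qed

\subsection{Proof of Theorem \ref{thm3}}
We follow the truncation method of Wang \cite{W}, which is based on Clark's theorem.

\begin{proC}[see \cite{LW,W}]
Let $E$ be an even $C^1$ functional on a Banach space, with $E(0)=0$, that is bounded below and satisfies the Palais-Smale condition. Suppose that for every $j$ there is a $j$-dimensional subspace in which $E$ is negative on some sphere centred at $0$. Then $E$ has a sequence of negative critical values tending to $0$.
\end{proC}

Let $f(s)=|s|^{p-2}s+\lambda s\log s^2$ and $F(s)=\int_0^sf$. Fix $b>0$ so small that both $f(s)$ and
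\[
F(s)-\frac12sf(s)=\frac{|\lambda|}2s^2-\frac1Q|s|^p
\]
are positive on $(0,2b]$. Let $g$ be the continuous function that equals $f$ on $[-2b,2b]$ and is constant on each of the two remaining half-lines. Its primitive $G(s)=\int_0^sg$ has the property that $G(s)-\frac12sg(s)$ is even, positive for $s\neq0$, and grows linearly. Hence
\begin{equation}\label{G}
(|s|-b)_+\leq C\Big(G(s)-\frac12sg(s)\Big)\quad\text{for all }s\in\R .
\end{equation}

Consider $E(u)=\frac12\|u\|^2-\int G(u)\dz$ on $\D(\Omega)$. Since $g$ is bounded, $E$ is coercive and bounded below, and it satisfies the Palais-Smale condition by Proposition B(a). Since $G(s)/s^2\to+\infty$ as $s\to0$, it is negative on small spheres in any finite-dimensional subspace of $C_0^\infty(\Omega)$. Proposition C gives critical points $u_j$ with $0>E(u_j)\to0$. By \eqref{G},
\[
\int(|u_j|-b)_+\dz\leq C\int\Big(G(u_j)-\frac12u_jg(u_j)\Big)\dz=-CE(u_j)\to0 .
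\]
For $v=\pm u_j$ and $k>0$, testing $-\Delta_\alpha v=g(v)$ with $(v-k)_+$ gives
\[
S\|(v-k)_+\|_p^2\leq\|g\|_\infty\int(v-k)_+\dz .
\]
By Lemma \ref{level} in the Appendix, $|u_j|\leq2b$ for large $j$. These $u_j$ solve \eqref{P}, and $I(u_j)=E(u_j)$ takes infinitely many negative values. \qed

\section{Appendix}\label{S5}

Here we prove the $L^\infty$ bounds used above. The method is the classical level set argument of Stampacchia and of Ladyzhenskaya and Ural'tseva (cf.\ \cite[Chapter 2]{LU}).

\begin{Lem}\label{level}
Let $v\in L^p(\R^N)$, $b,K>0$ and $\phi(k)=\int(v-k)_+\dz$. Suppose that
\[
\|(v-k)_+\|_p^2\leq K\phi(k)\quad\text{for }b<k<2b,\qquad\text{and}\qquad
\phi(b)<\Big(\frac{2b}{Q+2}\Big)^{\frac{Q+2}2}K^{-\frac Q2}.
\]
Then $v\leq2b$ a.e.
\end{Lem}

\begin{proof}
The function $\phi$ is Lipschitz on $[b,2b]$, with $-\phi'(k)=|\{v>k\}|$ a.e. H\"older's inequality and the first hypothesis give $\phi^2\leq K\phi\,(-\phi')^{\frac{Q+2}Q}$. If $\phi(2b)>0$, it follows that
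\[
-\big(\phi^{\frac2{Q+2}}\big)'\geq\frac2{Q+2}K^{-\frac Q{Q+2}}\quad\text{a.e.\ in }(b,2b).
\]
Integrating over $(b,2b)$ contradicts the second hypothesis.
\end{proof}

\begin{Lem}\label{bounded}
Every non-negative weak solution $v\in\D(\R^N)$ of $-\Delta_\alpha v=v^{p-1}$ is bounded.
\end{Lem}

\begin{proof}
Testing with $w=(v-k)_+$ gives
\[
S\|w\|_p^2\leq\int v^{p-1}w\dz\leq2^p\|w\|_p^p+2^pk^{p-1}\phi(k).
\]
Since $\|w\|_p\to0$ as $k\to\infty$, the first term on the right can be absorbed for large $k$. So the first hypothesis of Lemma \ref{level} holds for all large $b$, with $K=Cb^{p-1}$. For this $K$, the bound in the second hypothesis is a fixed positive multiple of $b^{1-p}$. It holds for large $b$, because
\[
\phi(b)\leq b^{1-p}\int_{\{v>b\}}v^p\dz=o(b^{1-p})\quad\text{as }b\to\infty.\qedhere
\]
\end{proof}

\end{document}
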